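\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\quadand}{\quad\text{and}\quad}

\title{Generalized quasielliptic curves via additive polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Hilario and Schr\"oer on the equivariant normality, the genus, and the automorphism group scheme of the curves $X_{p,n}$, which generalize the rational cuspidal curve. The automorphisms, over any base ring and for all $p$ and $n$ at once, are found by comparing two coefficients in polynomial identities. Genus and equivariant normality are read off from one monomial basis. We also give direct proofs for the accompanying results on twisted forms, where we correct the description of the non-abelian cohomology and extend it to all $n$.
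\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $K$ denotes a field of characteristic $p>0$. Hilario and Schr\"oer \cite{HS} attached to each $n\geq 0$ the numerical semigroup
$$
\Gamma_{p,n}=\langle p^n,\,p^n-p^{n-1},\ldots,\,p^n-p^0\rangle\subset\NN
$$
and the projective curve
$$
X_{p,n}=\Spec K[T^{\Gamma_{p,n}}]\cup\Spec K[T^{-1}].
$$
When $p^n$ is $3$ or $4$, this is the rational cuspidal curve, whose regular twisted forms are the \emph{quasielliptic curves} of Bombieri and Mumford \cite{BM}. Write $x=T^{-1}$. Besides translations and homotheties, the chart $\AA^1=\Spec K[x]$ admits the substitutions
$$
x\longmapsto x+\lambda_1x^p+\ldots+\lambda_nx^{p^n}\quad\text{with}\quad\lambda_i^{p^{n-i+1}}=0,
$$
which form an infinitesimal group scheme $U_n$. Following Brion \cite{Brion1}, an integral curve with an action of a finite group scheme is called \emph{equivariantly normal} if every finite birational equivariant morphism to it from an integral curve is an isomorphism.

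Our purpose is to give a simple proof for the main theorem of \cite{HS}, which is stated there in two parts.

\begin{maintheorem}[See Theorems~\ref{extends}, \ref{genus}, \ref{normal} and~\ref{aut}]
The action of\, $\GG_a\rtimes U_n\rtimes\GG_m$ on the affine line extends to $X=X_{p,n}$, and $X$ is equivariantly normal for $U_n$. Moreover,
$$
h^1(\O_X)=\tfrac12\left(np^{n+1}-(n+2)p^n+2\right),
$$
and for $p^n\geq 3$ we have $\Aut_{X/K}=\GG_a\rtimes U_n\rtimes\GG_m$.
\end{maintheorem}

The condition $p^n\geq 3$, also imposed in \cite[Theorem~8.1]{HS}, merely excludes $X=\PP^1$. For the rational cuspidal curve, the last assertion goes back to \cite[Proposition~6]{BM}.

The only earlier proof of the general case that we know is the one in \cite{HS}. It extends the action one factor at a time, gets the genus from Delorme's theory of complete intersection semigroups \cite{Delorme}, and deduces equivariant normality from Brion's criterion \cite{Brion1}. The hardest part is the automorphism group scheme. For this, the tangent sheaf is computed from a presentation of the semigroup ring and shown to be very ample. The case $n=1$ is then settled with matrices. The general case follows by induction along blowing-ups, using the scheme of singularities and the structure theorem for infinitesimal homogeneous spaces.

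Here we work instead with the vector space
$$
V=K\oplus Kx\oplus Kx^p\oplus\ldots\oplus Kx^{p^n}\subset K[x].
$$
The curve is the closure of the affine line in the embedding given by $V$, and the semidirect product is the stabilizer of $V$, so the action extends. The global vector fields are the $\varphi\,\partial/\partial x$ with $\varphi\in V$. For an automorphism $x\mapsto f$ over a ring $R$, with $h=1/f'$, the polynomials $h,hf,hf^p,\ldots,hf^{p^n}$ therefore lie in $V\otimes R$, and one only has to see that $h$ is constant. An infinitesimal translation shows $h=a+bx^{p^n}$. Then a single coefficient in the tautology
$$
h\cdot(hf)^p=h^p\cdot(hf^p)
$$
gives $b=0$. The complete proof occupies Sections~\ref{Stabilizer}--\ref{Automorphisms} and uses only basic facts on schemes.

Several ingredients are taken from \cite{HS} and reproved in the form we need. These are the embedding into $\PP^{n+1}$ and the idea of letting automorphisms act on the $n+2$ global vector fields \cite[Section~7]{HS}, as well as the computation of the orbit of the singular point \cite[Proposition~5.6]{HS}. Counting gaps by residue classes is the classical method of Ap\'ery \cite{Apery} and Selmer \cite{Selmer}. The main new point is Lemma~\ref{key}.

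The two other principal results of \cite{HS} concern twisted forms. They are not needed for the above, but also admit direct proofs.

\begin{maintheorem}[See Theorem~\ref{twist}]
A geometrically integral curve $C$ with an action of a finite group scheme $H$ is equivariantly normal if and only if, over some field extension, its twist by some $H$-torsor is regular.
\end{maintheorem}

In \cite[Section~9]{HS} this is proved when the reduced non-smooth locus is \'etale. The general statement can also be deduced from Brion's characterization of equivariant normality by induced varieties \cite[Section~4]{Brion2}, so we only contribute a direct argument.

\begin{maintheorem}[See Theorem~\ref{cohomology}]
Over $S=\Spec K$, we have a disjoint union
$$
H^1(S,\GG_a\rtimes U_n)=\bigsqcup_{(\alpha_1,\ldots,\alpha_n)}K\Big/\Big\{u^{p^n}-v-\sum_{k=1}^n\alpha_k^{p^{k-1}}v^{p^k}\;\Big|\;u,v\in K\Big\},
$$
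where $\alpha_k$ runs through representatives for $K/K^{p^{n-k+1}}$. The set $H^1(S,\GG_a\rtimes U_n\rtimes\GG_m)$ is its quotient by an explicit action of $K^\times$.
\end{maintheorem}

For $n\leq 2$, this union is the one in \cite[Theorem~11.7]{HS}, where larger $n$ were left open. There it is identified with $H^1(S,\GG_a\rtimes U_n\rtimes\GG_m)$ itself. It does exhaust that set, but we show that the $K^\times$-action is non-trivial over every imperfect field, so the quotient cannot be omitted.

\medskip
Here is the plan: In Section~\ref{Stabilizer} we describe the group scheme and the curve in terms of $V$. Section~\ref{Basis} treats the genus and equivariant normality, and Section~\ref{Automorphisms} the automorphisms. Sections~\ref{Twisting} and~\ref{Cohomology} contain the two results on twisted forms.

\section{The stabilizer and the projective model}\label{Stabilizer}

For $n=0$, the curve is $\PP^1$, the group scheme $U_0$ is trivial, and there is nothing to prove. So assume $n\geq 1$ from now on, and set
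$$
q=p^n,\quad \Gamma=\Gamma_{p,n},\quad A=K[T^\Gamma],\quad X=X_{p,n}.
$$
The letter $R$ denotes an arbitrary commutative $K$-algebra, and a subscript $R$ denotes base-change. We identify endomorphisms of $\AA^1_R$ with polynomials $f\in R[x]$. Let $G(R)$ be the set of all
\begin{equation}\label{element}
f=c+\sum_{i=0}^n\lambda_ix^{p^i}\in V_R
\end{equation}
with $\lambda_0\in R^\times$ and $\lambda_i^{p^{n-i+1}}=0$ for $1\leq i\leq n$.

\begin{proposition}\label{stabilizer}
For a polynomial $f\in R[x]$, the following are equivalent:
\begin{enumerate}
\item It belongs to $G(R)$.
\item Its derivative $f'$ is a unit in $R[x]$, and $f^{p^j}\in V_R$ for $0\leq j\leq n$.
\item The substitution $\varphi\mapsto\varphi(f)$ is an automorphism of $R[x]$ that maps $V_R$ onto itself.
\end{enumerate}
\end{proposition}

\begin{proof}
Any $f\in V_R$, written as in \eqref{element}, has $f'=\lambda_0$ and
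$$
f^{p^j}=c^{p^j}+\sum_{i=0}^n\lambda_i^{p^j}x^{p^{i+j}}.
$$
This power lies in $V_R$ if and only if $\lambda_i^{p^j}=0$ whenever $i+j>n$. Hence (i) and (ii) are equivalent. By the chain rule, (iii) implies (ii).

Now suppose (i). The formula shows that the substitution acts on the basis $x,x^p,\ldots,x^q,1$ of $V_R$ by a triangular matrix with units on the diagonal. So it maps $V_R$ onto itself, and is surjective on $R[x]$ because $x\in V_R$. It is injective because $(x-c)^m$ goes to $\lambda_0^mx^m$ plus terms of higher degree.
\end{proof}

Thus $G$ is a group scheme, namely the \emph{stabilizer} of $V$ in $\Aut_{\AA^1/K}$. The homomorphism $G\to\GG_m$ given by $f\mapsto f'$ is split by the homotheties. On its kernel $N$, the map $f\mapsto f-f(0)$ is a homomorphism that retracts $N$ onto $U_n$ and has the translations as kernel. Therefore
$$
N=\GG_a\rtimes U_n\quadand G=\GG_a\rtimes U_n\rtimes\GG_m.
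$$

\begin{theorem}\label{extends}
The $G$-action on $\AA^1$ extends to $X$.
\end{theorem}

\begin{proof}
Consider the morphism $\PP^1\to\PP^{n+1}$ given by
$$
(1:x:x^p:\ldots:x^q)=(T^q:T^{q-1}:T^{q-p}:\ldots:1).
$$
The two charts where the first or the last coordinate is non-zero have preimages $\Spec K[x]$ and $\Spec K[T]$. On these charts, the schematic image has coordinate rings $K[x]$ and $A$. So $X$ is the schematic closure of $\AA^1$ in $\PP^{n+1}$, and this remains true after the flat base-change to $R$. The group $G(R)$ acts linearly on $V_R$, hence on $\PP^{n+1}_R$, and the embedding of $\AA^1_R$ is equivariant. So the closure $X_R$ is stable.
\end{proof}

\section{Genus and equivariant normality}\label{Basis}

The ring $A$ is generated by
$$
y=T^q\quadand y_j=T^{q-p^j}=x^{p^j}y\quad(0\leq j\leq n),
$$
where $y_n=1$ is included for convenience. For $0\leq m<q$, let $m=\sum_{j<n}m_jp^j$ be the expansion in base $p$, and let $s(m)=\sum m_j$ be the \emph{digit sum}.

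\begin{lemma}\label{basis}
The $K[y]$-module $A$ is free, with basis
$$
e_m=\prod_{j<n}y_j^{m_j}=T^{s(m)q-m}\quad(0\leq m<q).
$$
\end{lemma}

\begin{proof}
For $j<n$, we have $y_j^p=y^{p-1}y_{j+1}$. Applying this relation to a monomial lowers its total degree in $y_0,\ldots,y_{n-1}$, so the $e_m$ generate. They are linearly independent because their exponents are distinct modulo $q$.
\end{proof}

\begin{theorem}\label{genus}
We have $h^1(\O_X)=\frac12(np^{n+1}-(n+2)p^n+2)$.
\end{theorem}

\begin{proof}
The \v{C}ech complex gives $H^1(X,\O_X)=K[T^{\pm1}]/(K[T^{-1}]+A)$, so we have to count the members of $\NN\smallsetminus\Gamma$. None of them is divisible by $q$. By the lemma, those congruent to $-m$, where $0<m<q$, are the $kq-m$ with $1\leq k<s(m)$. As $m$ runs from $0$ to $q-1$, each of the $n$ digits has average $(p-1)/2$. Hence
$$
h^1(\O_X)=\sum_{m=1}^{q-1}(s(m)-1)=\tfrac12n(p-1)q-(q-1),
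$$
which is the asserted value.
\end{proof}

The same basis governs the action of $U_n$. This group scheme has coordinate ring
$$
\Lambda=K[\lambda_1,\ldots,\lambda_n]/(\lambda_1^{p^n},\ldots,\lambda_n^p).
$$
Being infinitesimal, it stabilizes all open sets. Its action on the overlap of our two charts is given by
$$
\rho\colon K[T^{\pm1}]\longrightarrow\Lambda[T^{\pm1}],\quad x\longmapsto\sum_{i=0}^n\lambda_ix^{p^i}\qquad(\lambda_0=1).
$$

\begin{proposition}\label{largest}
A Laurent polynomial $\varphi\in K[T^{\pm1}]$ lies in $A$ if and only if $\rho(\varphi)\in\Lambda[T]$.
\end{proposition}

\begin{proof}
The relations in $\Lambda$ give
$$
\rho(y)=y\quadand\rho(y_j)=\sum_{i=0}^{n-j}\lambda_i^{p^j}y_{i+j},
$$
so $\rho(A)\subset\Lambda[T]$. Evaluation at $T=0$ thus defines a homomorphism $\epsilon\colon A\to\Lambda$ with $\epsilon(y)=0$ and $\epsilon(y_j)=\lambda_{n-j}^{p^j}$. The elements $\epsilon(e_m)=\prod_{j<n}\lambda_{n-j}^{m_jp^j}$ are distinct members of the monomial basis of $\Lambda$. By Lemma~\ref{basis}, the kernel of $\epsilon$ is $yA$.

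Suppose that $\varphi\in K[T^{\pm1}]=A[1/y]$ does not lie in $A$. Then $\varphi=y^{-k}\psi$ with $k\geq 1$ and $\psi\in A\smallsetminus yA$. So $\rho(\varphi)=T^{-kq}\rho(\psi)$ contains the non-zero term $\epsilon(\psi)T^{-kq}$.
\end{proof}

\begin{theorem}\label{normal}
The curve $X$ is equivariantly normal for $U_n$.
\end{theorem}

\begin{proof}
Let $X'\to X$ be finite, birational and equivariant, with $X'$ integral. This is an isomorphism over the normal chart $\AA^1$. The other chart has preimage $\Spec A'$ with $A\subset A'\subset K[T]$. By equivariance, the action on it is given by the restriction of $\rho$. Hence $\rho(A')\subset\Lambda\otimes A'\subset\Lambda[T]$, and the proposition gives $A'=A$.
\end{proof}

\section{Vector fields and automorphisms}\label{Automorphisms}

Write $\partial=\partial/\partial x$. By a \emph{vector field} on $X_R$ we mean an $R$-linear derivation of the structure sheaf.

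\begin{proposition}\label{fields}
The vector fields on $X_R$ are the $\varphi\partial$ with $\varphi\in V_R$.
\end{proposition}

\begin{proof}
We must decide for which $\varphi\in R[x]$ the derivation $\varphi\partial$ of $R[T^{\pm1}]$ preserves $A_R$. Now $\partial$ annihilates $y,y_1,\ldots,y_n$ and sends $y_0=xy$ to $y$. So the condition is $\varphi y\in A_R$, which means that $\varphi$ only involves monomials $x^k$ with $q-k\in\Gamma$. All generators of $\Gamma$ are at least $q/2$, so the only elements of $\Gamma$ not exceeding $q$ are zero and the generators. This leaves $k=0,1,p,\ldots,q$.
\end{proof}

The next statement is the heart of the matter.

\begin{lemma}\label{key}
Suppose $q\geq 3$. Let $f,h\in R[x]$ be polynomials with $hf'=1$, such that $h$, $hf$, $hf^p$ and $hf^q$ belong to $V_R$. Then $h$ is constant.
\end{lemma}

\begin{proof}
Over the ring $R[t]/(t^q)$, consider the difference operator $\Delta\varphi=\varphi(x+t)-\varphi(x)$. For $\varphi\in V_R$, the result does not involve $x$. The polynomial $f^q\in R[x^q]$ is unchanged by $x\mapsto x+t$, so
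$$
\Delta(hf^q)=\Delta(h)\cdot f^q.
$$
Comparing coefficients at $x^q$ gives $0=\Delta(h)\cdot f'(0)^q$. Since $f'(0)$ is a unit, we get $\Delta(h)=0$. For $h\in V_R$, this means
$$
h=a+bx^q\quad\text{with $a,b\in R$}.
$$

Set $v=hf$ and $w=hf^p$. The identity $hv^p=h^pw$ becomes
$$
(a+bx^q)\,v^p=(a^p+b^px^{pq})\,w.
$$
We compare coefficients at $x^{q+p}$. The assumption $q\geq3$ ensures
$$
q<q+p<pq.
$$
The coefficient on the right is therefore zero, because $\deg(w)\leq q$. On the left, $v^p$ has no term of degree $q+p$, because this number is not a power of $p$. From $v'=hf'=1$ we see that $x^p$ appears in $v^p$ with coefficient one. So the coefficient on the left is $b$, and $b=0$.
\end{proof}

\begin{theorem}\label{aut}
For $q\geq 3$, we have $\Aut_{X/K}=\GG_a\rtimes U_n\rtimes\GG_m$.
\end{theorem}

\begin{proof}
Theorem~\ref{extends} gives $G\subset\Aut_{X/K}$. Conversely, let $\sigma$ be an automorphism of $X_R$. The smallest generator $q-q/p$ of $\Gamma$ is at least two, so $X$ is singular at $T=0$, and $\AA^1_R$ is the smooth locus of $X_R\to\Spec R$. Hence $\sigma$ restricts to an automorphism $f\in R[x]$ of the affine line. This restriction determines $\sigma$, by schematic density.

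By the chain rule, $f'$ has an inverse $h\in R[x]$, and $\sigma$ pulls back the vector field $\varphi\partial$ to $h\varphi(f)\partial$. Applying Proposition~\ref{fields} with $\varphi=1,x,x^p,\ldots,x^q$, we obtain
$$
h,\ hf,\ hf^p,\ \ldots,\ hf^q\in V_R.
$$
By Lemma~\ref{key}, the unit $h$ lies in $R^\times$. So $f,f^p,\ldots,f^q\in V_R$, and Proposition~\ref{stabilizer} gives $f\in G(R)$.
\end{proof}

This completes the proof of the main theorem.

\section{Regular twisted forms}\label{Twisting}

In this section, $C$ is any separated geometrically integral curve over $K$, with an action of a finite group scheme $H$. We use the basic facts on quotients by finite group schemes \cite[Section~III.2]{DG}: The curve is covered by stable affine open sets. The quotient of such an open set $\Spec B$ is $\Spec B^H$, and $B$ is integral over $B^H$. For free actions on affine schemes, the quotient map is a torsor.

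Given a field extension $K\subset L$ and an $H_L$-torsor $P=\Spec E$, the \emph{twist} ${}^P\!C_L$ is the quotient of $P\times_KC$ by the diagonal action. It is covered by the spectra of the rings $(E\otimes_KB)^H$, and becomes isomorphic to the base-change of $C$ over every field that splits $P$.

\begin{theorem}\label{twist}
The curve $C$ is equivariantly normal if and only if\, ${}^P\!C_L$ is regular for some $L$ and $P$.
\end{theorem}

\begin{proof}
Suppose that ${}^P\!C_L$ is regular, and let $C'\to C$ be finite, birational and equivariant, with $C'$ integral. Having the same function field as $C$, the curve $C'$ is geometrically integral. So ${}^P\!C'_L\to{}^P\!C_L$ is a finite birational morphism of integral curves, as one sees over a field that splits $P$. It is an isomorphism because the target is normal. By descent, the same holds for $C'\to C$.

Conversely, suppose that $C$ is equivariantly normal. As in \cite[Proposition~9.2]{HS}, we use a generic torsor: Choose an embedding $H\subset\GL_r$, let $L$ be the function field of the quotient of $\GL_r$ by $H$, and let $P=\Spec E$ be the generic fiber of the quotient map. Then $E=K(\GL_r)$ is purely transcendental over $K$.

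Let $\Spec B\subset C$ be a non-empty stable affine open set. We have to show that $B_P=(E\otimes B)^H$ is normal. Write $\tilde B$ for the normalization of $B$. The conductor ideal is non-zero and $B$ is integral over $B^H$, so the conductor contains some non-zero $z\in B^H$. Then $H$ acts on $B[1/z]$, and this ring contains $\tilde B$.

Let $b\in\Frac(B_P)$ be integral over $B_P$. The ring $E\otimes\tilde B$ is a localization of a polynomial ring over $\tilde B$, hence a normal domain, so it contains $b$. As a quotient of invariants, $b$ is invariant in $E\otimes B[1/z]$. Expand $b$ with respect to a $K$-basis of $E$, and let $M\subset\tilde B$ be the $K$-span of the coefficients. For each $g\in H(R)$, invariance gives
$$
(1\otimes g)\,b=(g^{-1}\otimes1)\,b\in E\otimes M_R.
$$
Comparing coefficients, we see that $M\subset B[1/z]$ is $H$-stable. So is the subring $B[M]\subset\tilde B$, which agrees with $B$ after inverting $z$. Gluing its spectrum to the complement in $C$ of the finite set $\Spec B/zB$, we get a finite birational equivariant morphism to $C$. By assumption, this is an isomorphism. Thus $M\subset B$, and $b\in B_P$.
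\end{proof}

\section{The non-abelian cohomology}\label{Cohomology}

We return to $N=\GG_a\rtimes U_n$ and $G=N\rtimes\GG_m$, and compute their fppf cohomology over $S=\Spec K$. For $q\geq 3$, the set $H^1(S,G)$ classifies the twisted forms of $X$, by Theorem~\ref{aut}.

According to Proposition~\ref{stabilizer}, our $G$ is the automorphism group scheme of the pair $(\AA^1,V)$, and $N$ is that of $(\AA^1,V,dx)$. Let us call $(B,W,\omega)$ a \emph{triple} if $B$ is a $K$-algebra, $W\subset B$ is a vector subspace, $\omega\in\Omega^1_{B/K}$, and these data become isomorphic to $(\bar K[x],V_{\bar K},dx)$ over the algebraic closure $\bar K$. By descent, $H^1(S,N)$ is the set of isomorphism classes of triples, and $H^1(S,G)$ is the corresponding set for pairs $(B,W)$. For a given pair, the possible $\omega$ are the non-zero elements of the line $dW$. Hence
\begin{equation}\label{quotient}
H^1(S,G)=H^1(S,N)/K^\times,
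\end{equation}
where $K^\times$ acts by scaling $\omega$.

A \emph{frame} for a triple is a pair of elements $u,v\in W$ that over $\bar K$ take the form
\begin{equation}\label{frame}
u=c+\sum_{k=0}^nt_kx^{p^k}\quad\text{with $t_0=1$},\qquad v=e+x^q.
\end{equation}
These conditions define two $N$-stable affine subspaces of $V$. They descend to affine subspaces of $W$, so frames exist. Given a frame, set
$$
\alpha_k=t_k^{p^{n-k+1}},\qquad\Psi_\alpha(v)=v+\sum_{k=1}^n\alpha_k^{p^{k-1}}v^{p^k},\qquad\gamma=u^q-\Psi_\alpha(v).
$$
Since $\alpha_k^{p^{k-1}}=t_k^q$, the element $\gamma=c^q-\Psi_\alpha(e)$ is a constant. We call $(\alpha,\gamma)=(\alpha_1,\ldots,\alpha_n,\gamma)$ the \emph{type} of the frame. Equations of the shape $u^q=\Psi_\alpha(v)$ were introduced by Russell \cite{Russell} to describe the forms of the additive group.

\begin{proposition}\label{type}
The type of a frame lies in $K^{n+1}$ and determines the triple up to isomorphism. Every element of $K^{n+1}$ occurs as a type.
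\end{proposition}

\begin{proof}
Define $u_0=u$ and $u_{j+1}=u_j^p-\alpha_{n-j}v^p$ for $0\leq j<n$. By induction,
\begin{equation}\label{uj}
u_j=\text{constant}+\sum_{k=0}^{n-j}t_k^{p^j}x^{p^{j+k}},
\end{equation}
so $1,u_0,\ldots,u_n$ is a basis of $V_{\bar K}$. If $u_j\in W$, then $u_j^p=u_{j+1}+\alpha_{n-j}v^p$ lies in
$$
B\cap(V_{\bar K}\oplus\bar Kv^p)=W\oplus Kv^p,
$$
and thus $u_{j+1}\in W$ and $\alpha_{n-j}\in K$. This also shows that the $\alpha_k$ do not depend on the chosen identification over $\bar K$. It follows that $\gamma\in B\cap\bar K=K$, and that $1,u_0,\ldots,u_n$ is a basis of $W$.

Since $V$ generates the polynomial ring, the map
$$
K[u,v]/(u^q-\Psi_\alpha(v)-\gamma)\longrightarrow B
$$
becomes surjective over $\bar K$. There both sides are free of rank $q$ over $\bar K[v]$, so the map is bijective. Thus the type determines the algebra $B$, the span $W$ of $1,u_0,\ldots,u_n$, and $\omega=du$.

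Conversely, given $(\alpha,\gamma)\in K^{n+1}$, define $B$, $W$ and $\omega$ by these formulas. Extract the roots $t_k\in\bar K$ from the $\alpha_k$, and put $c=\gamma^{1/q}$ and $e=0$. Then \eqref{frame} defines a homomorphism $B_{\bar K}\to\bar K[x]$. It sends $\omega$ to $dx$, maps $W_{\bar K}$ onto $V_{\bar K}$ by \eqref{uj}, and is bijective by the same rank argument.
\end{proof}

Choose sets of representatives $\Sigma_k\subset K$ for the additive groups $K/K^{p^{n-k+1}}$, and write $\Sigma=\Sigma_1\times\ldots\times\Sigma_n$.

\begin{theorem}\label{cohomology}
Sending $(\alpha,\gamma)$ to the triple of this type gives a bijection
$$
\bigsqcup_{\alpha\in\Sigma}K/\{a^q-\Psi_\alpha(b)\mid a,b\in K\}\longrightarrow H^1(S,N).
$$
The set $H^1(S,G)$ is the quotient by $K^\times$, where $\mu\in K^\times$ changes the type by
$$
\alpha_k\longmapsto\mu^{p^{n-k+1}-pq}\alpha_k\quadand\gamma\longmapsto\mu^q\gamma.
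$$
\end{theorem}

\begin{proof}
Fix a triple and a frame $(u,v)$. The other frames are
$$
\tilde u=a+\sum_{j=0}^ns_ju_j\quadand\tilde v=b+v,
$$
with $s_0=1$ and arbitrary $a,b,s_1,\ldots,s_n\in K$. From \eqref{uj} we get $\tilde t_k=\sum_{j=0}^ks_jt_{k-j}^{p^j}$, and hence
\begin{equation}\label{change}
\tilde\alpha_k=\alpha_k+\sum_{0<j<k}s_j^{p^{n-k+1}}\alpha_{k-j}+s_k^{p^{n-k+1}}.
\end{equation}
Solving for $s_1,\ldots,s_n$ in turn, we see that exactly one choice gives $\tilde\alpha\in\Sigma$. So the triple determines an element $\alpha\in\Sigma$, and the frames with this $\alpha$ differ only by the constants $a$ and $b$. These change $\gamma$ by $a^q-\Psi_\alpha(b)$. Together with Proposition~\ref{type}, this gives the bijection.

Replacing $\omega$ by $\mu\omega$ amounts to replacing $x$ by $\mu x$. Then $(\mu u,\mu^qv)$ is a frame, with coefficients $\mu^{1-p^k}t_k$. The second assertion now follows from \eqref{quotient}.
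\end{proof}

For $n=2$ and $(\alpha_1,\alpha_2)=(\alpha,\beta)$, the terms of the union are the groups
$$
K/\{u^{p^2}-v-\alpha v^p-\beta^pv^{p^2}\mid u,v\in K\}
$$
from \cite[Theorem~11.7]{HS}.

Let us finally check that the quotient by $K^\times$ is necessary whenever $K$ is imperfect. By \eqref{change}, the class of $\alpha_1$ in $K/K^q$ is an invariant of the triple. Choose $\alpha_1\notin K^q$, and $\mu\in K^\times$ with $\mu^{p-1}\neq1$. Scaling by $\mu$ adds $(\mu^{1-p}-1)^q\alpha_1$ to $\alpha_1$, which changes this class. So the surjection $H^1(S,N)\to H^1(S,G)$ is not injective, contrary to \cite[Proposition~11.1(i)]{HS}. For $n=1$ one sees this directly: the map $(u,v)\mapsto(\mu u,\mu^pv)$ identifies the curves
$$
u^p=v+\alpha v^p\quadand u^p=v+\mu^{p-p^2}\alpha v^p.
$$

\end{document}
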